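\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[a4paper,bottom=3.5cm,top=2cm,left=2.5cm,right=2.5cm]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbU}{\mathbb U}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bbX}{\mathbb X}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\e}{\mathrm e}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \textbf{A short proof of the Bernstein inequality\\[3pt] for absolutely regular random matrices}}

\bigskip\bigskip
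\textbf{Abstract.}
\end{center}

We give a short proof of the Bernstein inequality of Banna, Merlev\`ede and Youssef for sums of geometrically absolutely regular self-adjoint random matrices. The sum over an interval is written as an average of sums with periodic gaps, and the inequality follows by induction on the length of the interval. The argument also lowers the factor $(\log n)^2$ in their bound to $\log n$, which is the optimal order.

\section{Introduction}

Many questions on random matrices come down to estimating the largest eigenvalue of a sum $\bbS_n=\bbX_1+\dots+\bbX_n$ of centered self-adjoint random matrices of size $d$. Since the work of Ahlswede and Winter \cite{AW}, the usual route is the bound
\begin{equation}\label{chernoff}
\PP\big(\lmax(\bbS_n)\ge x\big)\le \e^{-tx}\,\E\Tr \e^{t\bbS_n},\qquad t>0,
\end{equation}
a consequence of Markov's inequality. Independent summands can be removed from the right-hand side one at a time, with the Golden--Thompson inequality as in \cite{AW} or with Lieb's concavity theorem as in Tropp \cite{Tr}.

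Under a mixing assumption, one can instead couple blocks of the sequence with independent copies. Chen and Christensen \cite{CC} obtained in this way a matrix Bernstein inequality with an additive coupling error. Purely exponential bounds are harder to get, even for $d=1$. Adamczak \cite{Ad} proved one for geometrically ergodic Markov chains, with a factor $\log n$ in the linear term, and showed that this factor is needed. For bounded real variables with geometric strong mixing, Merlev\`ede, Peligrad and Rio \cite{MPR} obtained the factor $(\log n)^2$, or $\log n\log\log n$ if the variance is replaced by the square of the uniform bound. Banna, Merlev\`ede and Youssef \cite{BMY} then proved the inequality with $(\log n)^2$ for geometrically absolutely regular matrices. Their proof was adapted to $\tau$-mixing by Han and Li \cite{HL}, and their bound is used in this form in recent statistical work such as \cite{Ma}. For Markov chains with a spectral gap, operator methods are available (see \cite{NSW,Ka}), but these rely on a structure that a general mixing sequence does not have.

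\smallskip

Our purpose is to give a simpler proof of the theorem of \cite{BMY}. In \cite{MPR} and \cite{BMY}, a proportion of order $1/\log n$ of the indices is deleted at each dyadic scale. This leaves a Cantor-like set whose parts are nearly independent. The deleted indices must then be treated in their turn, so the construction is repeated up to $\log_2 n$ times and the estimates are combined. This is the source of the second logarithm. In the matrix case, the argument also uses two nested applications of Berbee's coupling, followed by Tropp's inequality.

We keep from these papers the dyadic scales and the relative size $1/\log n$ of the gaps, but we average over the position of the gaps. If one keeps $m$ indices, skips $g$, and continues periodically, then each index is kept by exactly $m$ of the $m+g$ translates of the pattern. The complete sum is thus $1+g/m$ times an average of sums with gaps, and \emph{no remainder is left}. By convexity, the only cost of the gaps is to multiply $t$ by $1+g/m$, and the product of these factors over all scales is bounded. Writing a dependent sum as an average of more tractable sums is an idea of Hoeffding \cite[Section 5]{Ho}, developed by Janson \cite{Ja} in terms of fractional covers. Here it is applied at every scale.

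To deal with matrices, we bound $\E\Tr\e^{\bbH+t\bbS_n}/\Tr\e^{\bbH}$ uniformly over deterministic matrices $\bbH$, as is done for a single summand in the iterations of \cite{AW,Tr}. The resulting quantity satisfies the same decoupling inequality as a scalar Laplace transform, so no coupling has to be constructed.

The result is stated in Section \ref{secmain}. Section \ref{secappl} contains two consequences and an example showing that one logarithm must remain. The proof is in Section \ref{secproof}, which does not depend on Section \ref{secappl}.

\section{Main Result}\label{secmain}

Let $(\bbX_i)_{i\ge1}$ be self-adjoint random matrices of size $d$, with real or complex entries. For two $\sigma$-algebras, set
\[
\beta(\mathcal A,\mathcal B)=\frac12\sup\sum_{i,j}\big|\PP(A_i\cap B_j)-\PP(A_i)\PP(B_j)\big|,
\]
where $(A_i)$ and $(B_j)$ run over the finite partitions of the probability space into sets of $\mathcal A$ and of $\mathcal B$. Our dependence assumption is that, for some $c>0$ and all $k\ge1$,
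\begin{equation}\label{mixing}
\beta_k:=\sup_{j\ge1}\beta\big(\sigma(\bbX_i,\ i\le j),\,\sigma(\bbX_i,\ i\ge j+k)\big)\le \e^{-c(k-1)}.
\end{equation}
We write $|K|$ for the cardinality of a finite set $K$ of indices, $\bbS_K=\sum_{i\in K}\bbX_i$ and $\bbS_n=\bbS_{\{1,\dots,n\}}$. An \emph{interval} is a nonempty finite set of consecutive positive integers. The symbol $\preceq$ denotes the semidefinite order, $\mathbb I_d$ the identity matrix and $\log$ the natural logarithm.

\begin{theorem}\label{main}
Suppose that \eqref{mixing} holds and that, for some $M>0$ and all $i\ge1$,
\[
\E\bbX_i=\mathbf 0\qquad\text{and}\qquad\lmax(\bbX_i)\le M\quad\text{a.s.}
\]
Then, for all $x>0$ and $n\ge2$,
\begin{equation}\label{tail}
\PP\big(\lmax(\bbS_n)\ge x\big)\le d\exp\Big(-\frac{Cx^2}{w^2n+c^{-1}M^2+xM(1+c^{-1}\log n)}\Big),
\end{equation}
where $C>0$ is a universal constant and
\[
w^2=\max\Big\{\frac1{|I|}\lmax\big(\E\,\bbS_I^2\big)\ :\ I\subseteq\{1,\dots,n\}\text{ an interval}\Big\}.
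\]
\end{theorem}

If one of $\bbX_1,\dots,\bbX_n$ is not square integrable, then $w=\infty$ and \eqref{tail} is trivial. We assume from now on that $w<\infty$.

Theorem 1 of \cite{BMY} has the same hypotheses. Its conclusion is \eqref{tail} with $w^2$ and $1+c^{-1}\log n$ replaced by
\[
v^2=\max_{\emptyset\ne K\subseteq\{1,\dots,n\}}\frac1{|K|}\lmax\big(\E\,\bbS_K^2\big)
\quad\text{and}\quad
\gamma(c,n)=(\log_2n)\max\Big(2,\frac{32\log_2n}{c}\Big).
\]
Clearly $w^2\le v^2$. Moreover $\gamma(c,n)\ge\max(2,32c^{-1}\log n)\ge1+c^{-1}\log n$. Hence Theorem \ref{main} implies that result for all $c>0$ and $n\ge 2$.

\medskip

The theorem comes from an estimate of the Laplace transform. Set
\begin{equation}\label{constants}
\ell=\lceil\log_2n\rceil,\qquad \sigma^2=\e^6\big(w^2n+24c^{-1}M^2\big),\qquad \kappa=\e^3M\big(1+4\ell/c\big).
\end{equation}
Proposition \ref{key} below states that $\log\E\Tr\e^{t\bbS_n}\le\log d+\sigma^2t^2$ for $0<t\le1/\kappa$. We have not tried to optimize the numerical constants. By Jensen's inequality the left-hand side is at least $t\,\E\lmax(\bbS_n)$. For $d\ge2$, the choice $1/t=\kappa+\sigma/\sqrt{\log d}$ therefore also gives
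\[
\E\lmax(\bbS_n)\le2\sigma\sqrt{\log d}+\kappa\log d .
\]

\section{Applications}\label{secappl}

We first return to the model of independent matrices with dependent weights studied in \cite[Section 3]{BMY}, where the bound contains $(\log n)^2$.

\begin{corollary}
Let $(\tau_i)_{i\ge1}$ be a stationary sequence with values in $[-1,1]$ that satisfies \eqref{mixing}. Let $(\bbY_i)_{i\ge1}$ be independent centered self-adjoint random matrices of size $d$, independent of $(\tau_i)$, with operator norm at most $M$. Then, for $x>0$ and $n\ge2$,
\[
\PP\Big(\lmax\Big(\sum_{i=1}^n\tau_i\bbY_i\Big)\ge x\Big)\le d\exp\Big(-\frac{Cx^2}{nM^2\E\tau_1^2+c^{-1}M^2+xM(1+c^{-1}\log n)}\Big).
\]
\end{corollary}

\noindent\textit{Proof.} By independence, the coefficients $\beta_k$ of $\bbX_i=\tau_i\bbY_i$ are at most those of $(\tau_i)$, and $\E\,\bbS_I^2=\E\tau_1^2\sum_{i\in I}\E\bbY_i^2$. So Theorem \ref{main} applies with $w^2\le M^2\E\tau_1^2$. $\square$

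\medskip

In dimension one, strong mixing is enough. Define $\alpha_k$ as $\beta_k$, with $\beta(\mathcal A,\mathcal B)$ replaced by $\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,B\in\mathcal B}|\PP(A\cap B)-\PP(A)\PP(B)|$. The next bound has $\log n$ where Theorems 1 and 2 of \cite{MPR} have $\log n\log\log n$ and $(\log n)^2$.

\begin{corollary}
For $d=1$, Theorem \ref{main} remains true if \eqref{mixing} is replaced by the condition $\alpha_k\le\e^{-c(k-1)}$, $k\ge1$.
\end{corollary}

\noindent\textit{Proof.} For bounded nonnegative random variables $Y$ and $Z$,
\[
\mathrm{Cov}(Y,Z)=\int_0^\infty\!\!\int_0^\infty\mathrm{Cov}(\mathbf 1_{Y>y},\mathbf 1_{Z>z})\,dy\,dz\le\alpha\big(\sigma(Y),\sigma(Z)\big)\|Y\|_\infty\|Z\|_\infty .
\]
In Section \ref{secproof}, dependence enters only through inequality \eqref{two}. For $d=1$, the functional there is $\Lambda(\bbU)=\E\e^{\bbU}$, and the display above gives \eqref{two} with $\alpha_{g+1}$ in place of $\beta_{g+1}$. $\square$

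\medskip

Finally, the factor $1+c^{-1}\log n$ in \eqref{tail} cannot be replaced by $o(\log n)$, even for $d=M=c=1$. The following example is adapted from the counterexamples in \cite{Ad}. Fix $\eta\in(0,1/2)$. For an integer $b\ge2$, let $N=\lceil\e^b\rceil$ and $n=bN$, so that $\log n\sim b$ as $b\to\infty$. Let $(\xi_j)$ be iid symmetric variables in $\{-1,0,1\}$ with $\PP(\xi_j\ne0)=\eta/N$, and put $\bbX_i=\xi_{\lceil i/b\rceil}$.

If $k\ge b$, then $\beta_k=0$. If $k<b$, the past and the future share at most one $\xi_j$, and replacing it by an independent copy shows that $\beta_k\le2\eta/N\le\e^{-b}$. Thus \eqref{mixing} holds. Furthermore,
\[
w^2n\le\eta b^2\qquad\text{and}\qquad\PP(\bbS_n\ge b)\ge\frac\eta2\Big(1-\frac\eta N\Big)^{N-1}\ge\frac\eta4 .
\]
A bound with $o(\log n)$, taken at $x=b\to\infty$, would give $\eta/4\le\e^{-C/\eta}$. This is false for small $\eta$.

\section{Proof of Theorem \ref{main}}\label{secproof}

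Section \ref{secprel} introduces the functional that replaces the scalar Laplace transform. We bound it by induction in Section \ref{seckey} and conclude in Section \ref{secend}.

\subsection{Preliminary materials}\label{secprel}

We use three classical facts. First, the map $\bbA\mapsto\Tr\e^{\bbA}$ is convex on self-adjoint matrices. Second, such matrices satisfy the Golden--Thompson inequality $\Tr\e^{\bbA+\bbB}\le\Tr(\e^{\bbA}\e^{\bbB})$. Both can be found in \cite{Ca}. In particular,
\begin{equation}\label{crude}
\Tr\e^{\bbA+\bbB}\le\e^{\lmax(\bbB)}\Tr\e^{\bbA}.
\end{equation}
Third, for random matrices $\bbU$ and $\bbV$, the coefficient $\beta(\sigma(\bbU),\sigma(\bbV))$ equals $\sup_D|P(D)-Q(D)|$, where $P$ is their joint law, $Q$ is the product of their laws and $D$ runs over the Borel sets (see \cite[Chapter 3]{Br}). Integrating over level sets, we see that if $0\le f\le b$ almost surely under both $P$ and $Q$, then
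\begin{equation}\label{tv}
\int f\,dP\le\int f\,dQ+b\,\beta\big(\sigma(\bbU),\sigma(\bbV)\big).
\end{equation}

For a self-adjoint random matrix $\bbU$ whose largest eigenvalue is bounded above, define
\[
\Lambda(\bbU)=\sup_{\bbH}\frac{\E\Tr\e^{\bbH+\bbU}}{\Tr\e^{\bbH}},
\]
where $\bbH$ runs over the deterministic self-adjoint matrices of size $d$. As a supremum of convex functionals, $\Lambda$ is convex. By \eqref{crude}, $\Lambda(\bbU)\le\e^b$ if $\lmax(\bbU)\le b$ a.s. Taking $\bbH=\mathbf 0$ gives $\E\Tr\e^{\bbU}\le d\,\Lambda(\bbU)$. The following lemma is the basic step of \cite{AW}.

\begin{lemma}\label{small}
If $\bbU$ is centered and square integrable and $\lmax(\bbU)\le1$ a.s., then
\[
\Lambda(\bbU)\le\exp\big(\lmax(\E\bbU^2)\big).
\]
\end{lemma}

\noindent\textit{Proof.} Since $\e^y\le1+y+y^2$ for all $y\le1$, we have $\E\e^{\bbU}\preceq\mathbb I_d+\E\bbU^2$. By the Golden--Thompson inequality,
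\[
\E\Tr\e^{\bbH+\bbU}\le\Tr\big(\e^{\bbH}\,\E\e^{\bbU}\big)\le\big(1+\lmax(\E\bbU^2)\big)\Tr\e^{\bbH}.\qquad\square
\]

\subsection{A key result}\label{seckey}

\begin{proposition}\label{key}
Under the assumptions of Theorem \ref{main} and with the notation \eqref{constants},
\[
\log\E\Tr\e^{t\bbS_n}\le\log d+\sigma^2t^2\qquad\text{for }0<t\le1/\kappa .
\]
\end{proposition}

The proof rests on two lemmas. The first creates gaps in an interval, and the second separates the resulting pieces.

\subsubsection{Averaging over the position of the gaps}

\begin{lemma}\label{average}
Let $m,g$ be positive integers, $s>0$, and $I$ an interval with $g<|I|\le2m$. There is a nonempty set $K\subseteq I$, made of at most three intervals, each of cardinality at most $m$, with $g$ integers between consecutive ones, such that
\[
\Lambda(s\,\bbS_I)\le\Lambda\big((1+g/m)\,s\,\bbS_K\big).
\]
\end{lemma}

\noindent\textit{Proof.} For $h=1,\dots,m+g$, let $K_h$ be the set of $i\in I$ that are congruent modulo $m+g$ to one of $h+1,\dots,h+m$. Each $K_h$ has the required form: it is nonempty because $|I|>g$, and if it had four pieces, the two middle ones would have $m$ elements each, forcing $|I|>2m$. Every $i\in I$ belongs to exactly $m$ of the sets $K_h$. Therefore
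\[
s\,\bbS_I=\frac1{m+g}\sum_{h=1}^{m+g}(1+g/m)\,s\,\bbS_{K_h}.
\]
Since $\Lambda$ is convex, one of the sets $K_h$ satisfies the inequality. $\square$

\subsubsection{A decoupling lemma}

\begin{lemma}\label{decouple}
Let $K$ be the union of intervals $I_1,\dots,I_r$, listed from left to right, with $g$ integers between consecutive ones. For every $s>0$,
\[
\Lambda(s\,\bbS_K)\le\prod_{k=1}^r\Lambda(s\,\bbS_{I_k})+(r-1)\,\beta_{g+1}\,\e^{sM|K|}.
\]
\end{lemma}

\noindent\textit{Proof.} The case $r=1$ is trivial. For $r\ge2$, put $\bbU=s\,\bbS_{K\setminus I_r}$ and $\bbV=s\,\bbS_{I_r}$, so that $\beta(\sigma(\bbU),\sigma(\bbV))\le\beta_{g+1}$. Let $P$ be their joint law and $Q$ the product of their laws. Fix $\bbH$ and set
\[
f(\bbA,\bbB)=\Tr\e^{\bbH+\bbA+\bbB}\big/\Tr\e^{\bbH}.
\]
Under both laws, $\bbA+\bbB\preceq sM|K|\,\mathbb I_d$ a.s., so $0\le f\le\e^{sM|K|}$ by \eqref{crude}. Integrating first in $\bbB$, with $\bbH+\bbA$ held fixed, we get
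\[
\int f\,dQ\le\Lambda(\bbV)\,\frac{\E\Tr\e^{\bbH+\bbU}}{\Tr\e^{\bbH}}\le\Lambda(\bbU)\Lambda(\bbV).
\]
Applying \eqref{tv} and taking the supremum over $\bbH$ yields
\begin{equation}\label{two}
\Lambda(\bbU+\bbV)\le\Lambda(\bbU)\Lambda(\bbV)+\beta_{g+1}\,\e^{sM|K|}.
\end{equation}
Since $\Lambda(\bbV)\le\e^{sM|I_r|}$, the lemma follows by induction on $r$. $\square$

\subsubsection{Proof of Proposition \ref{key}}

Replacing $\bbX_i$ by $\bbX_i/M$ and $t$ by $tM$, we may assume that $M=1$. Let $t_0=\e^3t$ and $p=\lfloor1/t_0\rfloor$. The condition $t\le1/\kappa$ reads $1/t_0\ge1+4\ell/c$. Hence
\begin{equation}\label{choicep}
p\ge1,\qquad cp\ge4\ell,\qquad 1/2\le t_0p\le1 .
\end{equation}
For $j\ge0$, define the lengths, the gaps and the parameters by
\[
m_j=2^jp,\qquad g_j=\lceil2^j/\ell\rceil\,p,\qquad t_{j+1}=\frac{t_j}{1+g_j/m_j}.
\]
Note that $p\le g_j\le m_j$. These gaps are small enough to cost only a constant factor in the parameter. Indeed, $g_j/m_j\le1/\ell+2^{-j}$, so $\sum_{j<\ell}g_j/m_j\le3$ and
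\begin{equation}\label{loss}
t_\ell\ge\e^{-3}t_0=t .
\end{equation}
They are also large enough for decoupling. By \eqref{choicep}, $2m_jt_j\le2^{j+1}\le2\ell g_j/p\le cg_j/2$, so \eqref{mixing} gives
\begin{equation}\label{error}
\beta_{g_j+1}\,\e^{2m_jt_j}\le\e^{-cg_j/2}\le\e^{-cp/2}=:\varepsilon .
\end{equation}

Let $a_0=t_0^2w^2$ and $a_{j+1}=a_j+2\varepsilon/m_j$. We claim that for every $j\ge0$ and every interval $I\subseteq\{1,\dots,n\}$,
\begin{equation}\label{claim}
\Lambda(s\,\bbS_I)\le\e^{a_j|I|}\qquad\text{if }|I|\le m_j\text{ and }0<s\le t_j .
\end{equation}
For $j=0$ we have $\lmax(s\,\bbS_I)\le t_0p\le1$, and \eqref{claim} follows from Lemma \ref{small} and the definition of $w^2$.

Assume \eqref{claim} for $j$, and let $|I|\le m_{j+1}=2m_j$ and $0<s\le t_{j+1}$. If $|I|\le m_j$, the induction hypothesis already gives the bound. Otherwise, let $K$ be the set given by Lemma \ref{average} with $m=m_j$ and $g=g_j$, and put $s'=(1+g_j/m_j)s\le t_j$. The induction hypothesis applies, with parameter $s'$, to each of the at most three pieces of $K$. By Lemma \ref{decouple} and \eqref{error},
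\[
\Lambda(s\,\bbS_I)\le\Lambda(s'\,\bbS_K)\le\e^{a_j|K|}+2\varepsilon\le\e^{a_j|I|+2\varepsilon}\le\e^{a_{j+1}|I|},
\]
where the last step uses $|I|>m_j$. This proves \eqref{claim}.

Since $n\le m_\ell$ and, by \eqref{loss}, $t\le t_\ell$, we may take $j=\ell$, $I=\{1,\dots,n\}$ and $s=t$. As $a_\ell\le a_0+4\varepsilon/p$, we obtain
\[
\log\E\Tr\e^{t\bbS_n}\le\log d+t_0^2w^2n+4n\varepsilon/p .
\]
Finally, $n\le\e^{\ell}\le\e^{cp/4}$ by \eqref{choicep}, and $\e^{-y}\le1/(\e y)$ for $y>0$. Thus
\[
\frac{4n\varepsilon}p\le\frac4p\,\e^{-cp/4}\le\frac{16}{\e\,cp^2}\le\frac{24\,t_0^2}{c}.
\]
Recalling that $t_0=\e^3t$, we get the proposition. $\square$

\subsection{End of the proof of Theorem \ref{main}}\label{secend}

Take $t=x/(2\sigma^2+\kappa x)$. Then $t\le1/\kappa$ and $\sigma^2t\le x/2$, so \eqref{chernoff} and Proposition \ref{key} give
\[
\PP\big(\lmax(\bbS_n)\ge x\big)\le d\,\e^{-tx/2}=d\exp\Big(-\frac{x^2}{4\sigma^2+2\kappa x}\Big).
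\]
For $n\ge2$ we have $\ell\le2\log_2n\le3\log n$, hence $\kappa\le12\e^3M(1+c^{-1}\log n)$. Inequality \eqref{tail} follows with $C=1/(96\e^6)$. $\square$

\end{document}
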